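# A short proof of the Gamse–Weitsman vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the moduli space of flat $SO(2n+1)$-connections on a once-punctured surface of genus $g$, with generic holonomy around the puncture. Gamse and Weitsman proved that a product of $d$ first Chern classes of its natural line bundles vanishes when $d\ge 2gn^2+\frac12(n-1)(n-2)$. We give a proof of about one page. It improves the threshold to $2gn^2-n+1$ and applies to every compact connected semisimple group.

## 1. Introduction

Let $n,g\ge 1$ and $G=SO(2n+1)$. Let $T=SO(2)^n$ be the standard maximal torus, and let $\eta_1,\dots,\eta_n$ be the angle coordinates on its Lie algebra $\mathfrak t$. As in [GW2], an element $t\in T$ with rotation angles $\theta_1,\dots,\theta_n$ is *generic* if its centraliser is $T$ and

$$
\epsilon_1\theta_1+\dots+\epsilon_n\theta_n\notin 2\pi\mathbb Z\qquad\text{for every nonzero }\epsilon\in\{0,\pm1\}^n .
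$$

Fix a generic $t$ and put

$$
V=\Big\{(x_1,\dots,x_{2g})\in G^{2g}\ :\ \prod_{j=1}^g[x_{2j-1},x_{2j}]=t\Big\}.
$$

The torus acts on $V$ by conjugation. The quotient $S=V/T$ is the moduli space of flat connections whose holonomy around the puncture is conjugate to $t$. Each weight $\lambda\in\mathbb Z\eta_1+\dots+\mathbb Z\eta_n$ gives a one-dimensional representation $\mathbb C_\lambda$ of $T$ and an (orbifold) line bundle $L_\lambda=(V\times\mathbb C_\lambda)/T$ on $S$.

**Theorem 1.** *If $d\ge 2gn^2-n+1$, then for all weights $\lambda_1,\dots,\lambda_d$,*

$$
c_1(L_{\lambda_1})\cdots c_1(L_{\lambda_d})=0\quad\text{in }H^{2d}(S;\mathbb Q).
$$

**Previous results.** Vanishing theorems of this kind go back to a conjecture of Newstead. Weitsman [W] proved the $SU(2)$ analogue of Theorem 1 by exhibiting sections with no common zero. Gamse and Weitsman extended his method to $SU(m)$ in [GW1] and to $SO(2n+1)$ in [GW2]. For the related moduli spaces of stable vector bundles of coprime rank and degree, Earl and Kirwan [EK] derived a sharp vanishing theorem from the Jeffrey–Kirwan intersection formulas; see also [JW].

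The main theorem of [GW2] is the statement of Theorem 1 for the weights $\pm\eta_j\pm\eta_k$ and for $d\ge 2gn^2+\frac12(n-1)(n-2)$. The only earlier proof I know is the original one. It uses matrix entries as sections to produce a recursively defined family of relations. It then reduces each monomial to these relations by nested inductions and a rewriting algorithm.

**What is new.** Theorem 1 contains the theorem of [GW2], under the same hypothesis on $t$, and lowers its threshold by $\binom n2$. The proof has no induction on the rank and no case analysis of roots.

The simplification comes from Step 2 below, which replaces matrix entries by a Thom class. Matrix entries give too many equations. For example, [GW2] cuts out $U(n)\subset SO(2n+1)$ with $n^2$ complex equations, although its real codimension is only $n(n+1)$. The Thom class has degree equal to the codimension, so it gives stronger relations, and these make the algebra short.

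The ideas in the other steps are known. Steps 1 and 3 adapt the determinant obstruction and the empty-intersection argument of [W, GW1, GW2]. Step 4 is a classical spanning argument from the theory of box splines; see [DM, DR] and [HR, §3]. Relations of the same shape occur for linear torus actions in [DPV]. All four steps are proved in full here.

## 2. Standard background

All cohomology has rational coefficients. For a $T$-space $X$, the ring $H_T^*(X)=H^*(ET\times_T X)$ is an algebra over

$$
R=H_T^*(\mathrm{pt})=\mathbb Q[\eta_1,\dots,\eta_n],
$$

where a weight $\lambda$ is identified with $c_1^T(\mathbb C_\lambda)$. We say that $p\in R$ *vanishes on $X$* if its image in $H_T^*(X)$ is zero. Besides Thom classes and cup products, we use two textbook facts.

**(A)** If $T$ acts on $V$ with finite stabilisers, then pullback is an isomorphism $H^*(V/T)\cong H_T^*(V)$ [Br, §1, Remark 2]. It takes $c_1(L_\lambda)$ to the image of $\lambda$.

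**(B)** (Borel [Bo]; see [Br, Proposition 1].) Let $G$ be a compact connected Lie group with maximal torus $T$, and let $T$ act on $G/T$ by left translation. Then $H_T^*(G/T)$ is generated as an $R$-algebra by the equivariant first Chern classes of the line bundles $G\times_T\mathbb C_\lambda$.

For completeness, here is a proof of (B) for $SO(2n+1)$. A point of $G/T$ is an $n$-tuple of mutually orthogonal oriented planes in $\mathbb R^{2n+1}$. Forgetting the planes one at a time makes $ET\times_T(G/T)\to BT$ a tower of fibre bundles. The fibres are the Grassmannians of oriented planes in $\mathbb R^{2k+1}$, for $1\le k\le n$. The tautological circle bundle over such a Grassmannian is the unit tangent bundle of $S^{2k}$, which is a rational homology sphere. By the Gysin sequence, the Euler class of this circle bundle generates the cohomology of the Grassmannian. The Leray–Hirsch theorem now gives (B).

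## 3. Proof of Theorem 1

Let $\Phi^+=\{\eta_j\}\cup\{\eta_j\pm\eta_k:j<k\}$ be the set of positive roots. Write $N=|\Phi^+|=n^2$ and $r=\dim T=n$. For $0\ne\xi\in\mathfrak t$, let $G_\xi\supset T$ be the centraliser of $\xi$ in $G$, and put

$$
e_\xi=\prod_{\alpha\in\Phi^+,\ \alpha(\xi)\ne0}\alpha\ \in R .
$$

Throughout, $T$ acts on $G$ by conjugation and on coset spaces by left translation.

**Step 1.** *We have $t\notin[G_\xi,G_\xi]$. Hence no point of $V$ has all its coordinates in $G_\xi$.*

The nonzero skew-symmetric matrix $\xi$ has an eigenspace $F\subset\mathbb C^{2n+1}$ with nonzero eigenvalue. The group $G_\xi$ preserves $F$, so $\chi(x)=\det(x|_F)$ is a character of $G_\xi$. The weights of $\mathbb C^{2n+1}$ are $0,\pm\eta_1,\dots,\pm\eta_n$, each occurring once. Those occurring in $F$ all take the same nonzero value at $\xi$, so they include neither $0$ nor an opposite pair. Thus $\chi(t)=\exp(i\sum_j\epsilon_j\theta_j)$ for some nonzero $\epsilon\in\{0,\pm1\}^n$. By genericity $\chi(t)\neq1$, whereas $\chi$ is trivial on commutators. $\square$

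In particular, no nonzero $\xi\in\mathfrak t$ fixes a point of $V$, so the stabilisers are finite. By (A), it suffices to show that every homogeneous polynomial of degree $d>2gN-r$ vanishes on $V$.

**Step 2.** *The polynomial $e_\xi$ vanishes on $G\setminus G_\xi$.*

Let $O=G/G_\xi$, with base point $o$. The projections $G\to G/T\to O$ are equivariant, because $sxs^{-1}T=sxT$ for $s\in T$. Call their composite $q$.

We first show that every class in $q^*H_T^*(O)$ is the image of a polynomial. The pullback of $G\times_T\mathbb C_\lambda$ to $G$ is the product bundle $G\times\mathbb C_\lambda$, via $(x,z)\mapsto[x,z]$. This identification is equivariant, because $[sxs^{-1},sz]=[sx,z]$. Hence the Chern class of this bundle pulls back to the image of $\lambda\in R$. By (B), every class pulled back from $G/T$ is the image of a polynomial, and this includes every class pulled back from $O$.

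As a real representation of $T$, the tangent space of $O$ at $o$ is

$$
\mathfrak g/\mathfrak g_\xi\ \cong\bigoplus_{\alpha\in\Phi^+,\ \alpha(\xi)\ne0}\mathbb C_\alpha .
$$

Orient it by this isomorphism, so that its equivariant Euler class is $e_\xi$. By the exponential map and excision, its Thom class defines an element of $H_T^*(O,O\setminus\{o\})$. The image $\tau\in H_T^*(O)$ of this element restricts to $e_\xi$ at $o$ and to zero on $O\setminus\{o\}$.

We have shown that $q^*\tau$ is the image of some $p\in R$. Restricting to the fixed point $1\in G$ gives $p=\tau|_o=e_\xi$. Finally, $q^*\tau$ restricts to zero on $q^{-1}(O\setminus\{o\})=G\setminus G_\xi$. $\square$

**Step 3.** *The polynomial $e_\xi^{2g}$ vanishes on $V$.*

By Step 1, the $2g$ invariant open sets $V_j=\{x\in V:x_j\notin G_\xi\}$ cover $V$. The $j$-th coordinate maps $V_j$ equivariantly to $G\setminus G_\xi$. So $e_\xi$ vanishes on $V_j$ by Step 2, and its class in $H_T^*(V)$ lifts to $H_T^*(V,V_j)$. The cup product of these $2g$ lifts is a lift of $e_\xi^{2g}$ to

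$$
H_T^*(V,V_1\cup\dots\cup V_{2g})=H_T^*(V,V)=0. \qquad\square
$$

**Step 4.** *Every homogeneous polynomial of degree $d>2gN-r$ vanishes on $V$.*

Let $I\subset R$ be the ideal of polynomials that vanish on $V$. Call a product $m=\prod_{\alpha\in\Phi^+}\alpha^{k_\alpha}$ *small* if $0\le k_\alpha\le 2g$ for all $\alpha$. For such a product put $A(m)=\{\alpha\in\Phi^+:k_\alpha<2g\}$. We claim:

$$
\text{if $m$ is small and $m\notin I$, then $A(m)$ spans the linear forms in $R$.}\tag{$*$}
$$

Indeed, if $A(m)$ does not span, some nonzero $\xi\in\mathfrak t$ is annihilated by all of $A(m)$. Then $k_\alpha=2g$ whenever $\alpha(\xi)\ne0$. So $e_\xi^{2g}$ divides $m$, and $m\in I$ by Step 3.

Next, the small products of degree $d$ span the degree $d$ part of $R/I$, for every $d\geq 0$. This is clear for $d=0$. For the inductive step it suffices to consider $\lambda m$, where $\lambda$ is linear and $m\notin I$ is small. By $(*)$, $\lambda$ is a linear combination of roots $\alpha\in A(m)$, and for each of these $\alpha m$ is again small.

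Finally, let $m$ be small of degree $d>2gN-r$. Then

$$
|A(m)|\ \le\ \sum_{\alpha\in\Phi^+}(2g-k_\alpha)\ =\ 2gN-d\ <\ r .
$$

So $A(m)$ does not span, and $m\in I$ by $(*)$. Hence $R/I$ is zero in degree $d$. $\square$

Since $2gN-r=2gn^2-n$, this proves Theorem 1. $\blacksquare$

## 4. Other groups

Only the proof of Step 1 used that $G=SO(2n+1)$. Taking its conclusion as a hypothesis, and defining $V$ and $L_\lambda$ as before, Steps 2–4 prove the following.

**Theorem 2.** *Let $G$ be a compact connected semisimple Lie group of rank $r$ with $N$ positive roots, and let $T$ be a maximal torus. Suppose that $t\in T$ satisfies $t\notin[G_\xi,G_\xi]$ for every nonzero $\xi\in\mathfrak t$. Then every product of more than $2gN-r$ classes $c_1(L_\lambda)$ is zero in $H^*(V/T;\mathbb Q)$.*

The hypothesis holds on a dense open subset of $T$. Indeed, there are only finitely many groups $G_\xi$. Each is compact and connected with a positive-dimensional centre, so $T\cap[G_\xi,G_\xi]$ is a proper closed subgroup of $T$. If moreover the centraliser of $t$ is $T$, then $V/T$ is the moduli space of flat $G$-connections with holonomy conjugate to $t$.

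For $G=SU(m)$, the determinant argument of Step 1 verifies the hypothesis whenever no proper nonempty subcollection of the eigenvalues of $t$ has product $1$. The threshold becomes $gm(m-1)-m+2$, so the main theorem of [GW1] also follows. We do not claim that these thresholds are optimal.
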